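\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Glue}{\operatorname{Glue}}
\newcommand{\sbl}{\operatorname{sb}}
\newcommand{\cd}{\stackrel{\mathrm d}{\to}}

\begin{document}
\title{Random quadrangulations with cores of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
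Addario-Berry and Wen proved that a uniform quadrangulation of size $n$, its largest $2$-connected block and its largest simple block converge to one and the same Brownian map when these blocks are conditioned to have sizes $r=7n/15+O(n^{2/3})$ and $s=n/3+O(n^{2/3})$. We treat all $2\le s\le r\le n$. Their conclusion holds if and only if $\liminf r/n\ge7/15$, $\liminf s/r\ge5/7$ and eventually $r\ne s+1$. Whenever $s$ is of order $n$, the limits are finite trees of Brownian maps, and we find their law outside an explicit set of critical lines. When $s=o(n)$, increasing $r$ produces in turn the Brownian tree, a bouquet of Brownian trees, a phase with no non-trivial scaling limit, and the Brownian tree again.
\end{abstract}
\maketitle

\section{Introduction}

The Brownian map $\bM=(\mathcal M,d,\mu)$ is the scaling limit of uniform quadrangulations of the sphere \cite{LG,Mi} and of uniform simple quadrangulations \cite{ABA}. Addario-Berry and Wen linked these two facts. Their main result \cite[Theorem 1.3]{ABW} says that a quadrangulation of size $n$ and its two cores converge jointly to $(\bM,\bM,\bM)$ when the sizes of the cores are prescribed within $O(n^{2/3})$ of their typical values $7n/15$ and $n/3$.

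Here we allow the cores to have any sizes. We first state one consequence of our main results, namely the exact range in which the conclusion of \cite{ABW} is true.

The \emph{size} of a quadrangulation is its number of faces (\cite{ABW} counts vertices, which adds $2$). A single edge is regarded as a $2$-connected quadrangulation of size $0$. Cutting a quadrangulation $Q$ along all its $2$-cycles, and closing each hole into an edge, splits it into its \emph{simple blocks}. Those of size one correspond to the \emph{degenerate} faces, which meet some vertex twice. The \emph{$2$-connected blocks} are the maximal $2$-connected submaps, with faces of degree two collapsed; they partition the non-degenerate faces. Write $\sbl(Q)$ for the largest size of a simple block.

Throughout, $r=r(n)$ and $s=s(n)$ satisfy $2\le s\le r\le n$. We let $\bQ_n$ be uniform among rooted quadrangulations of size $n$ whose largest $2$-connected block $\bR_n$ has size $r$ and whose largest simple block $\bS_n$ has size $s$, and we assume that such maps exist. Ties between blocks may be broken in any way. For $c>0$, $cQ$ denotes the vertex set with $c$ times the graph distance and the uniform probability measure. Convergence of spaces is for the Gromov--Hausdorff--Prokhorov (GHP) topology.

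\begin{theorem}\label{thm:iff}
The following are equivalent.
\begin{itemize}
\item[(a)] There are constants $\eps_n>0$ such that $\eps_n\bQ_n\cd\bM$.
\item[(b)] $\left(\frac3{8s}\right)^{1/4}(\bQ_n,\bR_n,\bS_n)\cd(\bM,\bM,\bM)$.
\item[(c)] $\liminf r/n\ge7/15$, $\liminf s/r\ge5/7$, and $r\ne s+1$ for all large $n$.
\end{itemize}
\end{theorem}

To describe the other limits we need a gluing operation. Let $X_1,\dots,X_k$ be compact metric spaces carrying measures of masses $w_1,\dots,w_k>0$. Choose a tree on $\{1,\dots,k\}$ with probability proportional to $\prod_iw_i^{\deg(i)}$. For each of its edges $ij$, identify a point of $X_i$ with a point of $X_j$, all points being sampled independently from the normalized measures. Call the result, with the sum of the measures, $\Glue(X_1,\dots,X_k)$. A \emph{tree of Brownian maps}, with sizes $z_i>0$, weights $w_i>0$ and partition $\pi$ of $\{1,\dots,k\}$, is the space
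\[
\Glue\Bigl(\Glue\bigl((\mathcal M_i,z_i^{1/4}d_i,w_i\mu_i):i\in C\bigr):C\in\pi\Bigr),
\]
built from independent copies of $\bM$. In limit statements, measures are normalized to have mass one.

For $0<\sigma\le\rho\le1$ put
\[
u=\tfrac57\rho,\quad v=\max(0,\tfrac13-u),\quad\theta=\min(\sigma,u),\quad k_0=\lceil u/\theta\rceil,\quad k_1=\lceil v/\theta\rceil,\quad k=k_0+k_1 .
\]
Call $(\rho,\sigma)$ \emph{generic} if $\sigma<\rho$, neither $u/\sigma$ nor $v/\theta$ is a positive integer, and $v\notin\{u,u+\sigma\}$. This excludes a locally finite family of line segments. Let $C_0=\{1,\dots,k_0\}$ and write $x_C=\sum_{i\in C}x_i$. For generic $(\rho,\sigma)$, consider triples $(x,\pi,*)$ in which $\pi$ is a partition of $\{1,\dots,k\}$ having $C_0$ as a part, $*$ is an index (with $*=1$ if $\sigma>u$), and
\[
x\in(0,\theta]^k,\qquad x_*=\theta,\qquad x_{C_0}=u,\qquad x_{k_0+1}+\dots+x_k=v .
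\]
Give these triples the probability law proportional to
\begin{equation}\label{eq:law}
\prod_{i=1}^kx_i^{-5/2}\prod_{C\in\pi\setminus\{C_0\}}\Bigl(\tfrac29\,x_C^{|C|-1}\one_{[x_C\le u]}\Bigr)\,dx .
\end{equation}
Here $dx$ is Lebesgue measure in the coordinates left free by the equations, or a unit mass if there are none.

\begin{theorem}\label{thm:linear}
Suppose that $r/n\to\rho$ and $s/n\to\sigma>0$.
\begin{itemize}
\item[(i)] The sequence $(3/(8n))^{1/4}\bQ_n$ is tight. Each subsequential limit is a tree of a bounded number of Brownian maps, whose parameters may be random.
\item[(ii)] If $(\rho,\sigma)$ is generic, then
\[
\left(\tfrac3{8n}\right)^{1/4}(\bQ_n,\bR_n,\bS_n)\cd(\bX,\bX_0,\bX_*).
\]
Here $(x,\pi,*)$ has law \eqref{eq:law}, and $\bX$ is the tree of $k$ Brownian maps with partition $\pi$, weights $x_i$, and sizes $z_*=\sigma$ and $z_i=x_i$ for $i\ne*$. The spaces $\bX_0$ and $\bX_*$ are its parts indexed by $C_0$ and by $*$.
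\end{itemize}
\end{theorem}

For smaller cores the limits are real trees. Let $\bT_\lambda$ be the tree coded by the Brownian first-passage bridge from $0$ to $-\lambda$ on $[0,1]$, minus its running minimum. Thus $\bT_0$ is the Brownian tree, coded by the standard excursion. For $\lambda>0$, $\bT_\lambda$ is a bouquet of infinitely many Brownian trees joined at their roots.

\begin{theorem}\label{thm:sub}
Let $K=n/s$ and $L=r/s$. Suppose that $K\to\infty$, and that $s$ is constant or tends to infinity. There are $\alpha,\beta,\gamma>0$, depending only on $\lim s$, such that the following hold.
\begin{itemize}
\item[(i)] If $L=O(\log K)$, then $\bQ_n/\diam\bQ_n\cd\bT_0/\diam\bT_0$.
\item[(ii)] If $L\gg\log K$ and $L/\sqrt K\to\lambda\in[0,\infty)$, then $(\alpha s^{1/4}K^{1/2})^{-1}\bQ_n\cd\bT_{\gamma\lambda}$.
\item[(iii)] If $L\gg\sqrt K$ and $L=O((K\log K)^{2/3})$, then for any constants $\eps_n$, the only possible subsequential limit in law of $\eps_n\bQ_n$ is a point, even for the Gromov--Hausdorff topology.
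\item[(iv)] If $L\gg(K\log K)^{2/3}$, then $(\beta s^{1/4}L^{1/2})^{-1}(\bQ_n,\bR_n)\cd(\bT_0,\bT_0)$.
\end{itemize}
If $s\to\infty$, and $\mathfrak m$ is the expected distance between two $\mu$-distributed points of $\bM$, then
\[
\alpha=2\mathfrak m\,(8/3)^{1/4}\sqrt{1/3},\qquad\beta=2\mathfrak m\,(8/3)^{1/4}\sqrt{5/7},\qquad\gamma=2\sqrt3/7 .
\]
\end{theorem}

Every sequence $(r,s)$ has a subsequence covered by Theorem~\ref{thm:linear} or by Theorem~\ref{thm:sub}.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item Since \cite{ABW}, Wen \cite{W} has studied quadrangulations with a small prescribed root block, and Fleurat \cite{F} has obtained the scaling limit of irreducible quadrangulations. The closest phase diagrams are those of Fleurat and Salvy \cite{FS} and of Stufler \cite{St20,St26}. There, blocks receive weights that do not depend on $n$, and the limits are the Brownian map, stable trees and decorated stable trees. A constant bound on block sizes is such a weighting, and the Brownian tree is known to arise from it \cite{St20}. The two nested, $n$-dependent constraints considered here fall outside these models.
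\item Genericity cannot be dropped: in general $(\rho,\sigma)$ does not determine the limit. Take $\rho\ge7/15$ and an integer $j\ge4$. As $\sigma\downarrow u/j$, the law \eqref{eq:law} concentrates on $j$ equal sizes. As $\sigma\uparrow u/j$, it converges to a law on $j+1$ positive sizes, because $|y|^{-5/2}$ is locally integrable in dimension $j-1$. By a diagonal argument, both limits occur along sequences with $\sigma=u/j$.
\item Two things are left undetermined. On the non-generic lines we do not compute the law of the sizes, except in the range of Theorem~\ref{thm:iff}. In Theorem~\ref{thm:sub}(i) we identify the shape, but not a deterministic normalization.
\end{enumerate}

\subsection{Decompositions into pieces}\label{sec:bij}

A \emph{piece} is a finite connected bipartite graph with an oriented root edge and a list of edges called \emph{slots}. The two ends of a slot are at different distances from the root vertex, and we orient the slot away from that vertex. The \emph{trivial} piece, of size $0$, is an edge with no slots. We use two families, each containing the trivial piece. In both, a piece of size $j$ has $2j$ slots.

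A \emph{simple piece} of size $j\ge1$ is a rooted simple quadrangulation of size $j$, with all its edges as slots. For $j=1$ it is a path with two edges, and its non-root edge is called a \emph{cut slot}. A \emph{$2$-connected piece} of size $t+1$ consists of a root edge $e$ and a rooted $2$-connected quadrangulation of size $t\ge0$, attached by its root vertex to one of the two ends of $e$. Its slots are $e$ and the edges of the quadrangulation, whose own root edge is listed twice if $t>0$.

In a \emph{tree of pieces}, each slot carries a child piece, whose root edge is identified with that slot. Iterating Tutte's decompositions (\cite{T}; see \cite[Section 1.1]{ABW}) gives the following.
\begin{itemize}
\item[(T1)] Rooted quadrangulations are in bijection with trees of simple pieces. The non-trivial pieces are the simple blocks, and the root piece contains the root face.
\item[(T2)] Sever this tree at all cut slots. The pieces of size at least two in each component form one $2$-connected block. In particular, $2$-connected quadrangulations correspond to trees with no piece of size one.
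\item[(T3)] A rooted quadrangulation with non-degenerate root face consists of the $2$-connected block of that face, with a \emph{decoration} on each edge. A decoration is a finite sequence of rooted quadrangulations, each attached at one of the two ends of the edge and each creating one more degenerate face. Equivalently, it is a tree of $2$-connected pieces: the slot $e$ carries the rest of the sequence.
\end{itemize}
Sizes add up under these bijections. The graph obtained by gluing the pieces is that of the quadrangulation, up to multiplicity of edges. The slots, together with the edges of the root block in (T3), correspond bijectively to the edges of the quadrangulation.

There are $b_j=2(3j-3)!/(j!(2j-1)!)$ simple pieces of size $j\ge1$; put $b_0=1$. Let $c_j$ count rooted $2$-connected quadrangulations of size $j$. Define random variables by
\[
\p(\zeta=j)=\tfrac34\,b_j\left(\tfrac4{27}\right)^j,\qquad\p(Y=j)=\tfrac{27}{28}\,c_j\left(\tfrac{27}{196}\right)^j .
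\]
Let $\xi$ be $\zeta$ conditioned on $\zeta\ne1$. Let $\eta$ equal $0$ with probability $7/9$, and $1+Y$ otherwise. By the classical enumeration \cite{T,BFSS,ABW},
\[
\p(\zeta=1)=\tfrac29,\qquad\E\zeta=\tfrac13,\qquad\E\xi=\tfrac17,\qquad\E Y=\tfrac15,\qquad\E\eta=\tfrac4{15},
\]
and each of the four laws has point probabilities asymptotic to a positive multiple of $j^{-5/2}$.

Write $\Sigma^X_M$ for a sum of $M$ independent copies of $X$. In a uniform forest of $a$ trees of pieces with total size $t$, list the $a+2t$ pieces in random order. By the cycle lemma, their sizes are i.i.d.\ variables conditioned to sum to $t$, with law $\zeta$ for simple pieces, $\xi$ if size one is forbidden, and $\eta$ for $2$-connected pieces. Given the sizes, the pieces are independent and uniform, and their arrangement is uniform. This way of viewing block sizes is due to Addario-Berry \cite{AB}. The cycle lemma also gives
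\begin{equation}\label{eq:cycle}
\p(\Sigma^Y_a=t)=\frac a{a+2t}\,\p(\Sigma^\xi_{a+2t}=t).
\end{equation}

\subsection{Proof sketch}

The sums above are usually conditioned to exceed their means by a linear amount, while $r$ and $s$ cap their terms. The excess is then carried by as few terms as possible. This is the fewest-big-jumps principle of Kerriou and M\"orters \cite{KM}. We prove the versions we need in Section~\ref{sec:sums}, and a local version with two nested caps in Section~\ref{sec:blocks}.

Section~\ref{sec:glue} studies uniform gluings of given pieces. A few large pieces produce $\Glue$, and many large pieces produce a Brownian forest. The last threshold in Theorem~\ref{thm:sub} comes from comparing the diameter $s^{1/4}\sqrt L$ of $\bR_n$ with the height $s^{1/4}(K/L)\log(L/\sqrt K)$ of the many tallest submaps hanging from it. The theorems are assembled in Section~\ref{sec:proofs}.

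\section{Preliminaries}

We write whp for ``with probability tending to one''. The constants $c,C>0$ may change from line to line. We pass to subsequences freely. In particular, statements proved for all deterministic sequences of pieces or sizes are applied conditionally to random ones.

\subsection{Measures}
On $\eps Q$, with $Q$ of size $n$, the uniform and degree-biased measures are at Prokhorov distance $O(\eps+1/n)$ \cite[Lemma 5.1]{ABW}. We may therefore work with the uniform measure on edges, or on slots. The following is the projection principle of \cite{ABW}.

\begin{fact}\label{fact:proj}
Consider a Gromov--Hausdorff convergent sequence of spaces, each with a list of points $z_1,\dots,z_J$. Let $m_1,\dots,m_J\ge0$ be exchangeable with sum $1$, and suppose that $\sum m_j^2\to0$ in probability. Then the Prokhorov distance between $\sum m_j\delta_{z_j}$ and $J^{-1}\sum\delta_{z_j}$ tends to $0$ in probability.
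\end{fact}

Indeed, the spaces split into a bounded number of sets of small diameter, and the mass of each set has variance at most $\E\sum m_j^2$.

We also use Hoeffding's comparison \cite{H}: the exponential moments of a sum sampled without replacement are at most those obtained with replacement.

\subsection{Simple quadrangulations}
Let $S_j$ be a uniform rooted simple quadrangulation of size $j$. Addario-Berry and Albenque \cite{ABA} proved that $(3/(8j))^{1/4}S_j\cd\bM$. In the appendix we show that for every $p\ge1$,
\begin{equation}\label{eq:moment}
\E(\diam S_j)^p\le C_p\,j^{p/4}.
\end{equation}
The root is a uniform corner. So, by uniform integrability, the expected distance $\ell_j$ from the root vertex to a uniform edge satisfies
\begin{equation}\label{eq:mean}
\ell_j\sim\mathfrak m\,(8j/3)^{1/4},\qquad\text{and}\qquad\ell_j\ge cj^{1/4}\quad\text{for all }j\ge1 .
\end{equation}

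\section{Conditioned sums}\label{sec:sums}

Let $X_1,\dots,X_M$ be independent copies of $X\in\{\zeta,\xi,Y,\eta\}$, with sum $\Sigma_M$ and maximum $X^*$. Let $t\le M$ and put $\Delta=t-M\E X$. An event $E$ of positive probability is an \emph{$s$-cap} if
\[
\{\Sigma_M=t,\,X^*\le s\}\subset E\subset\{\Sigma_M=t\}\qquad\text{or}\qquad E=\{\Sigma_M=t,\,X^*=s\}.
\]
We call these caps of the first and second kind.

\begin{lem}\label{lem:basic}
Fix $\delta,\eps\in(0,1)$.
\begin{itemize}
\item[(a)] For $y\ge y_0(\delta)$, we have $\p\bigl(|\sum X_i\one_{[X_i\le y]}-M\E X|\ge\delta M\bigr)\le2y^{-\delta M/(5y)}$.
\item[(b)] There are $K_0(\eps)$ and $s_0(\delta,\eps)$ such that, if $\Delta\ge\delta M$ and $s_0\le s\le\Delta/K_0$, then
\[
\p(\Sigma_M=t,\,X^*\le s)\ge s^{-(1/2+\eps)\Delta/s}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $\eps'>0$. Suppose that $f\ge0$ vanishes above $y$, and that $f(j)\le\min(j/y,\frac12-\eps')\log y$. Since $e^f\le1+f+f^2e^f$ and $\E[X^2;X\le y]\le C\sqrt y$,
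\begin{equation}\label{eq:mgf}
\log\E e^{f(X)}\le\E f(X)+o(y^{-1}\log y)\qquad(y\to\infty).
\end{equation}
Taking $f(j)=j\log y/(4y)$ for $j\le y$ gives the upper deviation in (a). The lower deviation has probability at most $e^{-cM}$, by truncation at a large constant.

For (b), let $\eps'=\eps/10$ and $J=\lceil\Delta/((1-2\eps')s)\rceil$. Choose $J$ indices, in $\binom MJ\ge(cs)^J$ ways. The other terms are all at most $s/2$ with probability at least $\exp(-CMs^{-3/2})\ge c^J$. Given this, by the weak law of large numbers, their sum is within $\eps'\Delta/4$ of $M\E X$ with probability at least $1/2$. The chosen terms must then have a sum $t'$ with $(1-3\eps')s\le t'/J\le(1-\eps')s$. Pick their $J-1$ proper partial sums within $\eps's/2$ of the successive multiples of $t'/J$. This gives at least $(\eps's/2)^{J-1}$ vectors in $(s/2,s]^J$, each of probability at least $(cs^{-5/2})^J$. The events so described are disjoint, and their total probability is at least $s^{-1}(cs^{-1/2})^J$.
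\end{proof}

\begin{lem}\label{lem:condense}
For all $\delta,p>0$ there is $c>0$ with the following property. If $\Delta\ge\delta M$ and $E$ is an $s$-cap, then given $E$, with probability at least $1-M^{-p}$, the terms of size at least $c\min(s,M)$ sum to at least $cM$.
\end{lem}

\begin{proof}
Let $y=\min(s,M)$. The claim is trivial if $y$ is bounded, or if $E$ is of the second kind and $s\ge\delta M/2$. Otherwise Lemma~\ref{lem:basic}(b), with the cap $\min(s,\lfloor\delta M/(2K_0)\rfloor)$, gives $\p(E)\ge y^{-CM/y}$; for the second kind, first set $X_1=s$. By Lemma~\ref{lem:basic}(a) at level $cy$, with $c$ small, the conditional probability of failure is at most $y^{-pM/y}\le M^{-p}$.
\end{proof}

We use Cram\'er's theorem in its local form (see \cite{J}). If $t/M\to x$ and $\p(\Sigma_M=t)>0$, then $\log\p(\Sigma_M=t)=-MI(x)+o(M)$, where $I(x)=\sup_{h\le0}(hx-\log\E e^{hX})$. The function $I$ is continuous, strictly decreasing on $[0,\E X]$, and zero afterwards.

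\begin{lem}\label{lem:few}
Let $M\to\infty$, $t/M\to x$ and $s\ge\delta M$, and let $E$ be an $s$-cap.
\begin{itemize}
\item[(a)] If $x\le\E X$, then $\p(X^*>\eps M\mid\Sigma_M=t)$ is exponentially small for each $\eps>0$.
\item[(b)] There is $J=J(\delta)$ such that for each $\eps>0$, given $E$, whp at most $J$ terms exceed $\eps M$.
\item[(c)] Let $x>\E X$. For the second kind assume also $\limsup s/M<x-\E X$. Then $\p(E)\ge M^{-C}$ for large $M$, with $C=C(\delta)$. For each $\delta'>0$ and all small $\eps$, given $E$, the terms exceeding $\eps M$ whp sum to within $\delta'M$ of $\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), compare $M\p(\Sigma_{M-1}\le t-\eps M)$ with $\p(\Sigma_M=t)$, using Chernoff's bound and Cram\'er's theorem. For (c), apply Lemma~\ref{lem:basic}(b) with the cap $\min(s,\lfloor\Delta/K_0\rfloor)$, after removing a term equal to $s$ for the second kind. Then apply Lemma~\ref{lem:basic}(a) with $y=\eps M$.

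For (b), at most $1/\delta$ terms equal $s$. Marking one of them and removing it therefore reduces the second kind to the first, at the cost of a bounded factor in probabilities. For the first kind use (a) if $x\le\E X$. Otherwise use (c), noting that $J$ terms exceed $\eps M$ with unconditional probability $O(M^{-J/2})$.
\end{proof}

\begin{lem}\label{lem:many}
Let $X\in\{\zeta,\xi\}$, $M/s\to\infty$ and $t/M\to x\in(\E X,1/2]$. Condition on $\Sigma_M=t$, and on either $X^*\le s$ or $X^*=s$. The following limits hold in probability.

If $s\ge2$ is constant, the frequency of each value $j\le s$ in the support of $X$ tends to a positive constant, the same for both conditionings.

If $s\to\infty$, the frequency of each fixed $j$ tends to $\p(X=j)$. Moreover, for each $\eps\in(0,1)$ the terms exceeding $(1-\eps)s$ sum to $(1+o(1))\Delta$, and $\sum X_i^{1+q}\sim\Delta s^q$ for each $q>0$.
\end{lem}

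\begin{proof}
For constant $s$, tilt the law restricted to $[0,s]$ exponentially so that its mean is $t/M$. By the local limit theorem the conditioning then has polynomial probability, whereas deviations of the frequencies are exponentially unlikely.

Let $s\to\infty$. By Lemma~\ref{lem:basic}(b), the conditioning has probability at least $s^{-(1/2+o(1))\Delta/s}=e^{-o(M)}$. This gives the frequencies. Fix $A$ with $\E[X;X>A]\le\eps/2$, and call $j$ \emph{intermediate} if $A<j\le(1-\eps)s$. Put $h=(\frac12-\eps')s^{-1}\log s$. For $j\le s$, let $f(j)=(1+\eps)hj$ if $j$ is intermediate, and $f(j)=hj$ otherwise. By \eqref{eq:mgf}, the probability that $\Sigma_M=t$, $X^*\le s$ and the intermediate terms sum to at least $\eps M$ is at most
\[
\exp\bigl(-h(\Delta+\eps^2M/2-o(M))\bigr).
\]
For small $\eps'$ this is negligible compared with the probability of the conditioning. The terms not exceeding $A$ whp sum to within $\eps M$ of $M\E X$. Hence those above $(1-\eps)s$ whp sum to within $2\eps M$ of $\Delta$. As $\eps$ is arbitrary, the remaining claims follow.
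\end{proof}

\section{Uniform gluings}\label{sec:glue}

Fix a connected bipartite \emph{base} graph with a list of $a\ge1$ oriented edges, the \emph{root slots}. Fix labelled pieces $1,\dots,N$. Piece $i$ has diameter $D_i$ and an even number $d_i$ of slots, and $N=a+\sum d_i$. A \emph{forest} assigns the pieces bijectively to the slots without creating a cycle. By the cycle lemma there are $a(N-1)!$ forests. Choose one uniformly, and let $G$ be the glued graph. Comparing the counts for $N$ and $N-1$ gives the following.

\begin{fact}\label{fact:reveal}
Reveal the positions of $j$ pieces, and merge each with the piece or base that carries it. What remains is a uniform forest on $N-j$ merged pieces. Any one of them occupies a given slot of another merged piece with probability $1/(N-j-1)$. With the remaining probability it occupies a uniform free slot of the merged base.
\end{fact}

The \emph{line} of piece $i$ is the sequence of slots occupied by $i$ and its ancestors. For a non-root slot $e$, let $\ell(e)$ be its distance from the root vertex of its piece, and let $w(e)$ be the number of slots listed after $e$ in that piece. Let $H(i)$ and $W(i)$ be the sums of $\ell$ and of $w$ over the non-root slots in the line of $i$.

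Gluing along an edge does not change distances on either side. Because of the way slots are oriented, $H(i)$ is exactly the distance from the root vertex of $i$ to the tail of its root slot. Hence the distance between the root vertices of $i$ and $j$ is
\begin{equation}\label{eq:dist}
H(i)+H(j)-2H(i\wedge j)+O\bigl(\max\nolimits_lD_l+\diam(\text{base})\bigr).
\end{equation}
Here $i\wedge j$ is the last common ancestor, and $H(i\wedge j)=0$ for pieces in different trees.

\subsection{Few large pieces}

\begin{lem}\label{lem:chain}
Mark some pieces, so that their slots and the root slots number at least $\delta N$. Give the unmarked pieces weights $y_i\ge0$, and let $p\ge1$. There is a random variable $\Gamma$, with $\E\Gamma^p\le C(\delta,p)$, such that every chain of unmarked pieces, each the parent of the next, has total weight at most $\Gamma\|y\|_p$.
\end{lem}

\begin{proof}
We may assume $N\ge2/\delta$. Let $h(i)$ be the length of the longest such chain ending at $i$. Reveal the line of $i$. After $j$ steps, the next ancestor is an unmarked piece with probability at most
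\[
\frac{(1-\delta)N-j}{N-j-1}\le1-\delta/2 .
\]
So $h(i)$ has a geometric tail. Rank the pieces by decreasing weight, and let $h_m$ be the maximum of $h$ over the ranks in $[2^m,2^{m+1})$. Then $\|h_m\|_{L^p}\le C(m+1)$. A chain contains at most $h_m$ pieces with these ranks, each of weight at most $2^{-m/p}\|y\|_p$. Take $\Gamma=\sum_m2^{-m/p}h_m$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $N\to\infty$ and $\eps_N\to0$, with $k\ge0$ fixed. Suppose that $a/N\to w_0>0$, that $d_i/N\to w_i>0$ for $1\le i\le k$, and that
\[
\max_{i>k}d_i=o(N),\qquad\eps_N^8\sum_{i>k}D_i^8\to0 .
\]
Suppose that the base and the pieces $1,\dots,k$, scaled by $\eps_N$ and carrying their uniform measures on slots, converge to $X_0,\dots,X_k$. Suppose also that the root vertices of these pieces converge along with them to independent samples of the limit measures. Then, jointly with these convergences, $\eps_NG\cd\Glue(X_0,\dots,X_k)$, where $X_i$ has mass $w_i$.
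\end{lem}

\begin{proof}
Call a slot \emph{large} if it belongs to the base or to one of $1,\dots,k$. The \emph{bush} of a large slot consists of the pieces whose line meets that slot before any other large slot. By Lemma~\ref{lem:chain}, the root vertices in each bush are uniformly within $o_{\p}(1/\eps_N)$ of its slot.

Two given pieces lie in the same bush with probability $o(1)$, uniformly. To see this, reveal the line of the first up to a large slot, and then that of the second. The number of steps has a geometric tail, and at each step each slot is chosen with probability $O(1/N)$. The two lines can join only by choosing a slot of a piece $i>k$ already involved, and such slots number $o_{\p}(N)$. Consequently the squared cardinalities of the bushes sum to $o_{\p}(N^2)$, and whp the pieces $1,\dots,k$ lie in different bushes.

Condition on the bushes as abstract trees, with $1,\dots,k$ in different ones. Their assignment to the large slots is uniform, subject to creating no cycle. The induced tree on $\{0,\dots,k\}$ therefore has limiting probability proportional to $\prod_{i\ge1}w_{\mathrm{parent}(i)}$, which is proportional to $\prod_iw_i^{\deg(i)}$. The attachment slots are asymptotically independent and uniform. This identifies the metric. The other bushes are placed exchangeably, and each slot carries exactly one piece, so Fact~\ref{fact:proj} identifies the measure.
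\end{proof}

\subsection{Many large pieces}

List the pieces in depth-first order, or by filling the free slots one at a time according to any other fixed rule. By the cycle lemma, the cyclic order of the list is uniform.

\begin{lem}\label{lem:interval}
Let $x_1,\dots,x_N\in[-1,2s]$ have sum $-b$ and be placed in uniform cyclic order. Suppose that $\Lambda=b/\sqrt{Ns}\to\infty$, and let $m=\lceil CN\Lambda^{-2}\log\Lambda\rceil$ with $C$ large. Then whp every interval has sum at most $bm/N$, and every interval with sum $-1$ has length less than $m$.
\end{lem}

\begin{proof}
Note that $\sum x_i^2\le4Ns$ and $m=o(N)$. Cut the cycle into at most $\Lambda^2$ arcs with lengths in $[m,2m]$. If $Z_j$ denotes the centred partial sums along an arc, then $Z_j/(N-j)$ is a martingale. Let $y=bm/(10N)\le m$. Doob's inequality, Hoeffding's comparison and Bernstein's bound give
\[
\p(\max\nolimits_j|Z_j|>y)\le2e^{-cy^2/(ms)}\le\Lambda^{-3}.
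\]
So whp this happens on no arc. An interval of length $l$ then has sum at most
\[
-bl/N+2y(l/m+2)=\frac b{5N}(2m-4l).
\]
Since $bm/N\to\infty$, both claims follow.
\end{proof}

Let $\bar\ell$ and $\bar w$ be the averages of $\ell$ and $w$ over the non-root slots. Put $V=\sum d_i(d_i-1)$, so that $\bar w=V/(2(N-a))$, and put $A=2N\bar\ell/\sqrt V$. The next proof compares heights with the {\L}ukasiewicz path, following an idea of \cite{MM,BM}.

\begin{prop}\label{prop:forest}
Let $K\to\infty$, $N\asymp Ks$ and $a=o(N)$. Suppose that the pieces with $d_i\ge cs$ have at least $cN$ slots in total, and that
\[
\max d_i\le sK^{0.01},\qquad\|D\|_{200}\le\bar\ell K^{0.01}.
\]
\begin{itemize}
\item[(a)] If $a/\sqrt V\to\lambda<\infty$ and the base has diameter $o(A)$, then $A^{-1}G\cd\bT_\lambda$.
\item[(b)] Suppose that $\max d_i\le2s$ and $\Lambda=a/\sqrt{Ns}\to\infty$. Put $h=\bar\ell(N/a)\log\Lambda$. Then whp every tree has $o(N)$ pieces, and every vertex is within $Ch+2\bar\ell K^{0.3}$ of the base. If also $N/a\ge K^{0.31}$, then the number of trees reaching distance $ch$ from the base tends to infinity in probability.
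\end{itemize}
\end{prop}

\begin{proof}
Mark the $O(K)$ pieces with $d_i\ge cs$, and note that $\bar w\ge cs$. We first show that whp
\begin{equation}\label{eq:HW}
\max_i\bigl|H(i)/\bar\ell-W(i)/\bar w\bigr|\le K^{0.3}.
\end{equation}
By Fact~\ref{fact:reveal}, the line of a given piece $i$ can be generated as follows. Sample without replacement from the $N-a$ non-root slots together with $a-1$ dummies. Stop at the first draw that is a dummy, a slot of $i$, or a slot of a piece already met, and discard that draw.

Let $m=2\lceil K^{0.51}\rceil$. Except with probability $e^{-cm}$, the first $m/2$ draws include $cm$ slots of marked pieces. If we have not stopped, these pieces are distinct and have at least $cms$ further slots. The next $m/2$ draws miss all of those with probability at most $\exp(-cm^2s/N)\le\exp(-cK^{0.02})$. So whp every marked piece has depth at most $m$.

The functions $\ell/\bar\ell-1$ and $w/\bar w-1$, set to zero on dummies, have mean zero and are $O(K^{0.01})$. By Hoeffding's inequality, each of their first $m$ partial sums exceeds $K^{0.29}$ in absolute value with probability at most $2\exp(-cK^{0.05})$. Thus whp
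\begin{equation}\label{eq:depth}
H(i)/\bar\ell\ \text{ and }\ W(i)/\bar w\ \text{ are within $K^{0.29}$ of the depth of $i$, for all marked $i$.}
\end{equation}
The weights $D_i/\bar\ell+d_i/\bar w$ have $200$-norm $O(K^{0.015})$. Compare each unmarked piece with its nearest marked ancestor, or with the base, using Lemma~\ref{lem:chain}. This gives \eqref{eq:HW}.

(a) In depth-first order, $W$ is the {\L}ukasiewicz path minus its running minimum. When $\max d_i=o(\sqrt V)$ and $a/\sqrt V\to\lambda$, the {\L}ukasiewicz path of a uniform forest with given degrees, scaled by $N$ in time and $\sqrt V$ in space, converges to the first-passage bridge from $0$ to $-\lambda$ \cite[Proposition 1]{Ma}. This applies because $V\ge cKs^2$. The minimum of $W$ between $i$ and $j$ is within $\max d_l$ of $W(i\wedge j)$, and is zero if they lie in different trees. Also $A\sim\bar\ell\sqrt V/\bar w$ and $A\ge c\bar\ell K^{0.495}$. By \eqref{eq:dist} and \eqref{eq:HW}, matching the $i$th piece with time $i/N$ gives a correspondence with vanishing distortion. It also couples the measures.

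(b) Apply Lemma~\ref{lem:interval} to $x_i=d_i-1$. Trees are intervals with sum $-1$, and each $W(i)$ is the sum over an interval. So trees have $o(N)$ pieces and $\max W\le C(Ns/a)\log\Lambda$. With \eqref{eq:HW} this gives the upper bound.

For the lower bound, reveal $\lfloor\Lambda^{1/4}\rfloor$ lines in succession, each starting from a marked piece not yet met and continuing to the merged base. During the first $\Lambda^{1/2}N/a$ steps we meet $o(K)$ pieces, having $O(a\Lambda^{-3/2})$ slots in total. So each such step ends the current line with conditional probability between $a/(2N)$ and $2a/N$. A line that ends does so on an earlier line with conditional probability $O(\Lambda^{-3/2})$. Hence whp all the lines are completed within this many steps and lie in different trees. Their lengths dominate independent geometric variables of parameter $2a/N$. Each of these exceeds $(N/a)(\log\Lambda)/100$ with probability at least $\Lambda^{-1/20}$, so unboundedly many do. Conclude by \eqref{eq:depth}.
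\end{proof}

\section{Sizes and diameters of blocks}\label{sec:blocks}

Re-root $\bQ_n$ at a uniform corner among the faces that lie in $2$-connected blocks of size $r$. Call the result $\bQ'$, and its root block $\bR'$.

Under a reference law $\bP$, let $\bR'$ be a uniform rooted $2$-connected quadrangulation of size $r$. Independently, take $2n$ independent $2$-connected pieces, with sizes of law $\eta$ and uniform given their sizes. Let $E$ be the event that these sizes sum to $n-r$, no $2$-connected block has size above $r$, and the largest simple block has size $s$. By (T3), the root block and pieces of $\bQ'$ have density proportional to
\[
\one_E\big/\#\{\text{$2$-connected blocks of size $r$}\}
\]
with respect to $\bP$. Given them, $\bQ'$ is a uniform gluing with $N=2n$ and $a=2r$.

Let $E_i\subset E$ be the event that piece $i$ (or $\bR'$, for $i=0$) contains a simple block of size $s$. On $E$, between $1$ and $n/s$ of these events occur. We obtain the following.

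\begin{fact}\label{fact:dom}
The law of the root block and pieces of $\bQ'$ is at most $(n/s)^2$ times a mixture of the laws $\bP(\,\cdot\mid E_i)$. Given $E_i$, $\bR'$ and piece $i$, the sizes of the other pieces are copies of $\eta$ conditioned on an $s$-cap of the first kind.
\end{fact}

Condition on the sizes of the $2$-connected blocks of $\bQ'$, and on which of them contain a simple block of size $s$. These blocks are then independent, and each non-trivial one is as in the next lemma, with parameter $s$ or $s-1$.

\begin{lem}\label{lem:block}
Let $R$ be uniform among rooted $2$-connected quadrangulations of size $t\ge2$ with $\sbl(R)\le s$, or among those with $\sbl(R)=s$. Let $y=\min(s,t)$ and $p\ge4$. Then $\E(\diam R)^p\le C_p(t/y)^pt^{p/4}$. The expected distance from the root vertex to a uniform edge is at least $cy^{1/4}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:condense} with $X=\xi$ and $M=2t+1$. Outside an event of probability at most $t^{-p}$, the simple blocks of size at least $cy$ have total size at least $ct$. Mark them. A line consists of at most $t/(cy)$ marked pieces and the chains between them. So Lemma~\ref{lem:chain} gives $\diam R\le C(t/y)(1+\Gamma)\|D\|_p$, and $\E\|D\|_p^p\le Ct^{p/4}$ by \eqref{eq:moment}. On the exceptional event use $\diam R\le t+1$. Finally, a slot is at least as far from the root of $R$ as from the root of its own piece, so \eqref{eq:mean} gives the last claim.
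\end{proof}

\begin{prop}\label{prop:sizes}
Let $r/n\to\rho$ and $s/n\to\sigma>0$. Suppose that $(\rho,\sigma)$ is generic, or else that $v=0$, $\sigma\ge u$ and $r\ne s+1$ (in which case $k=1$ and $x_1=u$). Then whp both largest blocks are unique. All but $k$ of the simple blocks have size $o_{\p}(n)$, uniformly, and so do the $2$-connected blocks containing none of these $k$.

Number the $k$ blocks at random, with those in $\bR_n$ first. Their sizes divided by $n$, their partition into $2$-connected blocks, and the index of $\bS_n$ converge in law to $(z,\pi,*)$ from Theorem~\ref{thm:linear}(ii). Jointly with this, the size of the $2$-connected block indexed by $C$, divided by $n$, converges to $7x_C/5$.
\end{prop}

\begin{proof}
It suffices to prove this under $\bP(\,\cdot\mid E)$, since uniqueness then makes the factor in the density irrelevant. Write $p_j=\p(\xi=j)\sim\kappa j^{-5/2}$. Let $g(t)$ be the probability that a uniform rooted $2$-connected quadrangulation of size $t$ has $\sbl=s$. For $s\le t<2s$, \eqref{eq:cycle} gives
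\begin{equation}\label{eq:g}
g(t)=\frac{p_s\,\p(\Sigma^\xi_{2t}=t-s)}{\p(Y=t)}\asymp\p(\Sigma^Y_{2s}=t-s).
\end{equation}
If $\sigma\ge u$, this covers all $s\le t\le r$. In that case Lemma~\ref{lem:few}(a) also shows that, given $\sbl(\bR')=s$, the other simple blocks of $\bR'$ have size $o_{\p}(n)$.

\smallskip
\emph{Step 1: $v=0$.} By Lemma~\ref{lem:few}(a), given that the pieces have total size $n-r$, it is exponentially unlikely that one exceeds $\eps n$. Hence
\[
\sum_{i\ge1}\bP(E_i)\le e^{-cn}\,\bP(E_0)\max_{t\le r}g(t)/g(r).
\]
The maximum is $e^{o(n)}$. For $\sigma<u$ this follows from Lemma~\ref{lem:few}(c). For $\sigma\ge u$ it follows from \eqref{eq:g} and Cram\'er's theorem, which applies because $r-s\ne1$. So all pieces have size $o_{\p}(n)$, and $\bR'$ is asymptotically uniform subject to $\sbl(\bR')=s$, in total variation. This completes the proof when $v=0$ and $\sigma\ge u$.

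\smallskip
\emph{Step 2: first moments, for $v>0$ and $\sigma<u$.} A \emph{pattern} is a partition $C_0,\dots,C_l$ of $\{1,\dots,j\}$, with $l\ge1$, together with an index $*$ such that neither $C_0$ nor its complement equals $\{*\}$. An \emph{occurrence} is a list of distinct simple blocks, of sizes $m_1,\dots,m_j$ with $m_*=s$, arranged as follows. Those indexed by $C_0$ lie in $\bR'$. Those indexed by $C_1,\dots,C_l$ lie in $l$ other $2$-connected blocks, of sizes $t_1,\dots,t_l$. Put $t_0=r$, and count occurrences only when the pieces have total size $n-r$.

By \eqref{eq:cycle} with $a=1$, the expected number of occurrences with given sizes, multiplied by $\p(Y=r)$, equals
\begin{multline}\label{eq:first}
(2n)_l\left(\tfrac29\right)^l\,\p\Bigl(\Sigma^\eta_{2n-l}=n-l-\sum_{h=0}^lt_h\Bigr)\prod_{i=1}^jp_{m_i}\\
\times\prod_{h=0}^l(2t_h)_{|C_h|-1}\,\p\bigl(\Sigma^\xi_{2t_h+1-|C_h|}=t_h-m_{C_h}\bigr),
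\end{multline}
where $(\cdot)_l$ is the falling factorial. View $n^{j/2+4}$ times \eqref{eq:first} as a measure in the variables $x_i=m_i/n$ and $t_h/n$. We claim that it converges vaguely on the open orthant to
\begin{equation}\label{eq:vague}
\kappa^j\,2^{j-1}\left(\tfrac75\right)^{j-2}\left(\tfrac29\right)^l\prod_{h=0}^lx_{C_h}^{|C_h|-1}\prod_{i=1}^jx_i^{-5/2}\,dx,
\end{equation}
carried by the set where $x_*=\sigma$, $x_{C_0}=u$, $\sum_{i\notin C_0}x_i=v$ and $t_h/n=7x_{C_h}/5$.

To see this, sum against a continuous function of compact support. Apart from the probabilities of the sums $\Sigma$, all factors are uniformly asymptotic to powers of $n$ times continuous functions. For each $h$ with $C_h\ne\{*\}$, first sum over one $m_i$ with $i\in C_h\setminus\{*\}$. By the law of large numbers, the corresponding probability acts as a unit mass at $m_{C_h}=5t_h/7+o(n)$. Next sum over one $t_h$ with $h\ge1$ and $C_h\ne\{*\}$. The probability involving $\eta$ acts as a unit mass at $\sum t_h=7n/15+o(n)$. If some $C_h=\{*\}$, sum over that $t_h$; by \eqref{eq:cycle} with $a=2s$, its probability acts as a mass $7/5$ at $t_h=7s/5+o(n)$. What remains is a Riemann sum in $j-3$ variables, so the total order is $n^{j-1}n^{-5j/2}n^{j-3}=n^{-j/2-4}$. Changing variables from the remaining $t_h/n$ to $x_{C_h}$ gives \eqref{eq:vague}.

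\smallskip
\emph{Step 3: conclusion for $v>0$ and $\sigma<u$.} Call a $2$-connected block \emph{big} if its size exceeds $\delta n$. Call a simple block \emph{big} if it lies in a big $2$-connected block and its size exceeds $\delta'n$. Fix a small $\eps$, then any sufficiently small $\delta$, then any sufficiently small $\delta'$. By Lemma~\ref{lem:basic}(a), outside an event of $\bP$-probability $O(n^{-k-10})$, the following holds whenever the pieces have total size $n-r$. The big $2$-connected blocks other than $\bR'$ have total size $(7v/5\pm\eps)n$, and in each big $2$-connected block a proportion $5/7\pm\eps$ of the faces lie in big simple blocks.

On $E$, this forces at least $k_0\ge2$ big simple blocks in $\bR'$, and at least $k_1$ outside it. If there is only one outside, then $v<\sigma$ and its size is less than $s$. So the big simple blocks form an occurrence of a pattern. By Step 2, the probability that there is an occurrence consisting of more than $k$ big blocks is $O(n^{-(k+1)/2-4})/\p(Y=r)$.

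Outside these exceptional events, $E$ holds exactly when there is an occurrence of big blocks with $j=k$, $|C_0|=k_0$, all $m_i\le s$ and all $t_h\le r$. The number of such occurrences is always bounded. Off the exceptional events, and in the absence of ties, they differ only by numbering.

Under \eqref{eq:vague}, the constraints $x_i\le\sigma$ keep all the $x_i$ away from zero, by the definition of $k_0$ and $k_1$. The set where $x_i\le\sigma$ and $x_{C_h}\le u$ has positive total mass: take $*\in C_0$ and singletons outside $C_0$. By genericity, the sets $\{x_i=\sigma\}$ for $i\ne*$ and $\{x_{C_h}=u\}$ for $h\ge1$ have mass zero. So $\bP(E)\asymp n^{-k/2-4}/\p(Y=r)$, ties and the exceptional events are negligible, and the conditional law converges to \eqref{eq:law}. Since $\delta$ and $\delta'$ can be arbitrarily small, the other blocks have size $o_{\p}(n)$.

\smallskip
\emph{Step 4: the remaining cases.} If $v=0$ and $\sigma<u$, Step 1 reduces the problem to $\bR'$. Steps 2 and 3 then apply with $l=0$ and with the factor involving $\eta$ deleted.

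Let $v>0$ and $\sigma>u$. Apply Steps 2 and 3 to the pieces alone, deleting $C_0$ and $*$. Patterns with $j$ blocks now have order $n^jn^{-5j/2}n^{j-1}=n^{-j/2-1}$, and the constraints $t_h\le r$ force $j\ge k_1$. So the pieces have total size $n-r$ and no $2$-connected block above $r$ with probability $\asymp n^{-k_1/2-1}$. Given this, their blocks have the asserted limit law, and in particular whp all their simple blocks are smaller than $s$. Thus the proposition holds given $E_0$, and $\bP(E_0)\asymp g(r)n^{-k_1/2-1}$.

Finally, $\sum_{i\ge1}\bP(E_i)\le Cn^{-3/2}\sum_{t=s}^rg(t)q(t)$, where $q(t)$ is the probability that $2n-1$ pieces have total size $n-r-t-1$ and no $2$-connected block above $r$. The limit of $(r-s)/(2s)$ lies in $(0,\E Y)$. By \eqref{eq:g}, exponential tilting and the local limit theorem, $g(t)\le C\sqrt n\,e^{-c(r-t)}g(r)$. So only $t\ge r-\eps n$ matters. For such $t$, $q(t)$ is exponentially small if $k_1=1$. If $k_1\ge2$, it is $O(n^{-(k_1-1)/2-1})$ by the preceding paragraph, with $v$ replaced by $v-5t/(7n)$. Hence $\sum_{i\ge1}\bP(E_i)=O(n^{-1/2})\,\bP(E_0)$.
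\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}]
By Fact~\ref{fact:dom} and Lemma~\ref{lem:few}(b), there is $J$ such that all but $J$ of the $2$-connected blocks have size $o_{\p}(n)$. By Lemmas~\ref{lem:condense} and~\ref{lem:few}(b) for $\xi$, each $2$-connected block of linear size has at least one, and boundedly many, simple blocks of linear size. Along a subsequence, all these sizes divided by $n$ converge jointly in law. By Skorokhod's representation we may condition on them and assume that they converge.

Consider a $2$-connected block of linear size, given the sizes $m_i$ of its simple blocks. Re-root it at a uniform corner of a largest simple block. By (T1) it becomes a uniform gluing of independent uniform simple pieces, with that block as base. By \eqref{eq:moment}, the small pieces satisfy
\[
\E\sum D_i^8\le C\sum(m_i+1)^2=o(n^2).
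\]
So \cite{ABA} and Lemma~\ref{lem:finite} show that the block, scaled by $(3/(8n))^{1/4}$, converges to a gluing of Brownian maps. Their sizes are the positive limits of the $m_i/n$, and their weights are proportional to their sizes. The original root of the block is a uniform corner, so it converges to a sample of the limit measure.

Now apply Lemma~\ref{lem:finite} to $\bQ'$ and its $2$-connected pieces. By Lemma~\ref{lem:block}, the small pieces again satisfy $\E\sum D_i^8=o(n^2)$. This proves (i), jointly with the convergence of all blocks of linear size. Proposition~\ref{prop:sizes} identifies the parameters, which gives (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sub}(i)]
We apply Proposition~\ref{prop:forest}(a) to $\bQ'$ and its $2$-connected pieces. Here $N=2n$, $a=2r$ and $d_i=O(s\log K)$. By Fact~\ref{fact:dom} and Lemma~\ref{lem:condense} with $p=3$, whp the pieces with $d_i\ge cs$ have at least $cN$ slots.

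Condition as before Lemma~\ref{lem:block}. That lemma shows that $\|D\|_{200}$ and $\diam\bR'$ are $O_{\p}(L^{5/4}s^{1/4}K^{1/200})$. It also gives
\[
\E\bar\ell\ge cs^{1/4},\qquad\operatorname{Var}\bar\ell\le C(r/n)L^{5/2}s^{1/2}=o(s^{1/2}).
\]
For constant $s$, the first bound holds because, in each piece, the block is attached at the head of $e$ with probability $1/2$. Finally, $a/\sqrt V=O(L/\sqrt K)\to0$. So the hypotheses hold whp, and $A^{-1}\bQ_n\cd\bT_0$ with the random normalization $A$. Dividing by the diameter gives (i).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sub}(ii)--(iv)]
Now $L\gg\log K$. Let $\bQ^*$ be uniform among rooted quadrangulations of size $n$ with $\sbl=s$ whose root face lies in a $2$-connected block $\bR^*$ of size $r$. We shall see that whp all its other $2$-connected blocks are smaller than $r$. The law of $\bQ'$ is that of $\bQ^*$ biased by a factor in $[0,1]$ which equals $1$ on this event. So it suffices to study $\bQ^*$.

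Let $f=n-r$. By (T3) and (T1), the part outside $\bR^*$ is a forest of simple pieces. It has a random number $a$ of trees, total size $f-a$, and $N=2f-a$ pieces. Its base is $\bR^*$ with $a$ pendant edges. Given $\bR^*$ and $a$, the forest is uniform subject to its largest piece having size at most $s$, or exactly $s$. Given the outside, the same is true of the tree of $\bR^*$.

\smallskip
\emph{The constants.} Consider a forest of simple pieces whose sizes are as in Lemma~\ref{lem:many}, with $M=N$ and $x=1/2$. By \eqref{eq:moment}, $\|D\|_{200}=O_{\p}(s^{1/4}(N/s)^{1/200})$. Also, $\sum_e\ell(e)$ has conditional variance $O(Ns^{3/2})=o(N^2s^{1/2})$ given the sizes. By Lemma~\ref{lem:many} and \eqref{eq:mean}, $V/(Ns)$ and $\bar\ell/s^{1/4}$ therefore converge in probability to positive constants. The standing hypotheses of Proposition~\ref{prop:forest} hold whp. If $s\to\infty$, then
\begin{equation}\label{eq:const}
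V\sim4\Delta s,\qquad N\bar\ell\sim2\Delta\,\mathfrak m(8s/3)^{1/4},\qquad A\sim2\mathfrak m(8s/3)^{1/4}\sqrt{\Delta/s}.
\end{equation}
For $\bR^*$ we have one tree, $X=\xi$, $M=2r+1$ and $\Delta\sim5r/7$. Proposition~\ref{prop:forest}(a), with $L$ in place of $K$, gives
\begin{equation}\label{eq:core}
(\beta s^{1/4}L^{1/2})^{-1}\bR^*\cd\bT_0 .
\end{equation}

\smallskip
\emph{The number of trees.} Assume $f\ge1$, since otherwise \eqref{eq:core} is all we need. Condition on $\bR^*$ and on the multiset of sizes of the non-degenerate simple blocks outside it. This fixes the number $f_1$ of degenerate faces and the number of trivial pieces. The forest has $f_1-a$ pieces of size one. Each degenerate face involves a binary choice, whether or not it is a piece. The trees can be distributed among the $2r$ decorations in $\binom{2r+a-1}a$ ways. So the conditional law of $a$ is proportional to
\[
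\omega(a)=\binom{2r+a-1}a\frac{a\,(2f-a-1)!}{(f_1-a)!},\qquad1\le a\le f_1,
\]
and
\begin{equation}\label{eq:ratio}
\frac{\omega(a+1)}{\omega(a)}=\frac{2r+a}a\cdot\frac{f_1-a}{2f-a-1}.
\end{equation}
Both factors are non-increasing in $a$, and the second is at most $1/2$. Hence $a\le5r$ whp.

\smallskip
\emph{The case $r=o(n)$.} Lemma~\ref{lem:many} applies given $a$, with $X=\zeta$, $x=1/2$ and $\Delta\sim n/3$. So $f_1/(2n)$ converges in probability to a constant $\phi>0$, equal to $2/9$ if $s\to\infty$. By \eqref{eq:ratio}, $a/r\to2\phi/(1-\phi)$ in probability. This limit is $4/7$ if $s\to\infty$.

List the pieces by filling a root slot or cut slot only when no other slot is free. Let $x_i+1$ be the number of slots of piece $i$ that are not cut slots. Then $\sum x_i=-f_1\le-cN$, and each component in (T2) is an interval with sum $-1$. By Lemma~\ref{lem:interval}, whp each component has $O(s\log K)$ pieces. So every $2$-connected block other than $\bR^*$ has size $O(s\log K)=o(r)$, as promised.

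In (ii), $a/\sqrt V\to\gamma\lambda$ and $A\sim\alpha s^{1/4}K^{1/2}$, with the stated constants by \eqref{eq:const}. The base has diameter $o_{\p}(A)$ by \eqref{eq:core}. Proposition~\ref{prop:forest}(a) proves (ii).

If $L\gg\sqrt K$, then Proposition~\ref{prop:forest}(b) applies, with
\[
h\asymp h_n:=s^{1/4}(K/L)\log(L/\sqrt K).
\]
In (iii) we have $K/L\ge K^{1/3-o(1)}$. We also have $s^{1/4}\sqrt L=O(h_n)$, as one sees by treating $L\le K^{0.6}$ and $L>K^{0.6}$ separately. So $\diam\bQ^*=O_{\p}(h_n)$, while there are unboundedly many vertices at mutual distances at least $ch_n$. Along a subsequence on which $\eps_nh_n\to0$, the limit is a point. Along one on which $\eps_nh_n$ is bounded below, $\eps_n\bQ^*$ is not tight. This proves (iii).

In (iv), $h_n+s^{1/4}K^{0.3}=o(s^{1/4}\sqrt L)$. Therefore
\begin{equation}\label{eq:small}
\text{all trees have $o_{\p}(n)$ pieces, and all vertices are within $o_{\p}(s^{1/4}\sqrt L)$ of $\bR^*$.}
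\end{equation}

\smallskip
\emph{The case $r\ge cn$.} We check \eqref{eq:small} here too; it implies that the other $2$-connected blocks are smaller than $r$. By \eqref{eq:moment}, $\|D\|_8=O_{\p}(s^{1/4}K^{1/8})$, which is $o_{\p}(s^{1/4}\sqrt L)$.

Suppose that $f/s\to\infty$. Given $a\le f/10$, Lemma~\ref{lem:many} shows that $f_1\ge cf$ whp. Given $f_1\ge cf$, the ratio \eqref{eq:ratio} exceeds $2$ for $a\le c'f$. Hence $a\ge c''N$ whp. Lemma~\ref{lem:interval}, and Lemma~\ref{lem:chain} with no marked pieces, now give \eqref{eq:small}.

Suppose that $f=O(s)$. Only the distances need an argument, and we may assume $f\to\infty$. If $a\ge f/10$, use Lemma~\ref{lem:chain} as before. Otherwise, by Lemma~\ref{lem:condense}, whp some piece has at least $cN$ slots. Mark that piece and apply Lemma~\ref{lem:chain}.

\smallskip
\emph{Conclusion of (iv).} The $2r$ decorations of $\bR^*$ are exchangeable. Label the trees in random order. Given the forest, two given trees lie in the same decoration with probability $2/(2r+1)$. By \eqref{eq:small}, the squared sizes of the decorations thus sum to $o_{\p}(n^2)$. Fact~\ref{fact:proj}, \eqref{eq:core} and \eqref{eq:small} show that the rescaled $\bQ^*$ and $\bR^*$ are at GHP distance $o_{\p}(1)$. This proves (iv).
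\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:iff}]
Assume (c). Along any subsequence on which $r/n$ and $s/n$ converge, we have $v=0$ and $\sigma\ge u$. Proposition~\ref{prop:sizes} applies with $k=1$, and the proof of Theorem~\ref{thm:linear} gives (b). Clearly (b) implies (a).

Assume (a). Recall that $\bM$ is almost surely homeomorphic to the sphere \cite{LGP}. Since $\bQ_n/\diam\bQ_n\cd\bM/\diam\bM$, Theorem~\ref{thm:sub} excludes any subsequence with $s=o(n)$. So if (c) fails, there is a subsequence with $r/n\to\rho$ and $s/n\to\sigma>0$ along which $\rho<7/15$, or $\sigma<u$, or $r=s+1$.

If $\rho<7/15$, then Fact~\ref{fact:dom} and Lemma~\ref{lem:few}(c) give whp a second $2$-connected block of linear size. If $\sigma<u$, then Lemma~\ref{lem:few}(c) gives whp two simple blocks of linear size in $\bR'$. If $r=s+1$, then by (T2) $\bR'$ cannot contain a simple block of size $s$, so again there is a second $2$-connected block of linear size.

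In each case, the proof of Theorem~\ref{thm:linear}(i) yields a subsequential limit made of at least two Brownian maps. Such a space has a cut point, and the sphere has none. This contradicts (a).
\end{proof}

\appendix
\section{The diameter of a simple quadrangulation}

We prove \eqref{eq:moment}, for $j\ge2$, using Fusy's bijection as presented in \cite{ABA}. Take a plane tree with $j$ vertices, each carrying one dangling half-edge, its \emph{bud}. Walk around the tree. Whenever a bud is followed by three sides of edges, extend it into an edge that closes a quadrangle, and repeat while this is possible. Then add two adjacent vertices, and join each remaining bud to one of them. Each tree has exactly two \emph{balanced} corners. This closure is a bijection from trees rooted at a balanced corner to rooted simple quadrangulations of size $j$. Since each tree has $j$ buds, the tree of $S_j$, re-rooted at a uniform bud, is uniform among bud-rooted trees.

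Label the corners along the contour, continued periodically. Subtract $1$ along each side of an edge, and add $2$ across each bud. A full turn adds $2$. Consider a corner with label $x$. The first later corner with label $x-1$, if there is one, belongs to a neighbouring vertex in the closure. If there is none, the corner is followed by a bud joined to one of the two added vertices. Hence $\diam S_j\le C(1+Z)$, where $Z$ is the largest absolute label in the first turn.

Give each non-root vertex three links: to its first child before its bud, to its next sibling on the same side of its parent's bud, and to its first child after its bud. This encodes the tree bijectively as a ternary tree with $j-1$ nodes. A tour of a subtree and its parent edge leaves the label unchanged. So the labels of first corners change by $-1$, $0$ and $+1$ along the three links. Up to an additive constant, $Z$ is therefore the largest absolute label in a uniform ternary tree with these increments.

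Let $T=1+zT^3$ count ternary trees, and let $T_h$ count those with no label above $h$. Kuba \cite[Theorem 1]{Ku} proved that
\[
T_h=T\,\frac{(1-X^{h+2})(1-X^{h+5})}{(1-X^{h+3})(1-X^{h+4})},\qquad\text{where }X=zT^2(1+X+X^2).
\]
Take $z=\frac4{27}(1-1/j)$. Then $(1-X)^2\asymp1-3zT^2\asymp j^{-1/2}$. So for $h\ge j^{1/4}$,
\[
T-T_h=\frac{TX^{h+2}(1-X)(1-X^2)}{(1-X^{h+3})(1-X^{h+4})}\le Cj^{-1/2}\exp(-chj^{-1/4}).
\]
At this value of $z$, the trees with between $j$ and $2j$ nodes have total weight at least $cj^{-1/2}$. Uniform ternary trees of successive sizes can be coupled so as to be nested \cite{LW}, so the probability of a label above $h$ is non-decreasing in the size. For $j-1$ nodes, it is therefore at most $C\exp(-chj^{-1/4})$. By symmetry the same bound holds for labels below $-h$. This proves \eqref{eq:moment}.

\end{document}
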